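\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\runs}{\mathit{Runs}}
\newcommand{\idle}{\mathit{idle}}
\newcommand{\wt}{\mathit{wt}}
\newcommand{\rhob}{\rho_{\mathrm{bin}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{At Most $0.96n$ Runs over Any Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The ``runs'' theorem of Bannai et al.\ states that the maximum number $\rho(n)$ of runs
  in a string of length $n$ is less than $n$.
  A leading constant smaller than $1$ has so far been available only for binary strings.
  We prove that $\rho(n)\le 0.96n$ for every $n$, with no restriction on the alphabet.
  The optimal constant is known to exceed $0.9445$.
  The proof cuts a string into its maximal binary substrings.
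  Using Lyndon words for random orders, we show that there are at most $19/12$ runs with three or
  more distinct symbols per piece. The pieces themselves are handled by a new gluing lemma,
  together with published bounds for binary strings.
  The gluing lemma also shows that no finite binary string reaches the limiting density of runs in
  binary strings, as conjectured by Holub (TCS 2017).
\end{abstract}

\section{Introduction}
A \emph{run} is a periodic interval of a string that spans at least two periods and cannot be
extended with the same period. For example, $\texttt{aabcabcbc}$ has the three runs
$\texttt{a}^2$, $(\texttt{abc})^2$ and $(\texttt{bc})^2$.
Kolpakov and Kucherov~\cite{KK} proved that the maximum number $\rho(n)$ of runs in a string of
length $n$ is $O(n)$, and conjectured that $\rho(n)<n$.
After the bounds $5n$~\cite{Rytter}, $1.6n$~\cite{CI} and $1.029n$~\cite{CIT}, among others,
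Bannai et al.~\cite{Runs} proved the conjecture by assigning to each run the starting position of a
Lyndon word. In the other direction, Simpson~\cite{Simpson} constructed binary strings whose density
of runs tends to $0.944575712\ldots$

Later improvements of the leading constant concern the maximum $\rhob(n)$ over binary strings.
Fischer, Holub, I and Lewenstein~\cite{FHIL} obtained $\rhob(n)<22n/23$, and
Holub~\cite{Holub} obtained $\lim\rhob(n)/n<183/193\approx0.9482$.
Both proofs rest on exhaustive searches over two symbols.
Binary strings are expected to have the highest density of runs, but this is unproved.
Holub suggests that more symbols should give more lexicographic orders and hence fewer runs,
and leaves the question open. For unrestricted alphabets, the best leading constant that we know of
in the literature is still $1$ (see, e.g.,~\cite{Cz}).

We prove the following results.
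\begin{description}
\item[Proof of \mbox{\boldmath$\rho(n)\le 0.96n$}]
  The bound holds for all lengths and all alphabets, and closes more than 70\% of the gap between the
  runs theorem and Simpson's lower bound.
  The proof cites three computer-assisted results on binary strings~\cite{BDF,FHIL,Holub},
  and needs no further computation.
\item[Runs with three or more symbols]
  We bound the number of such runs in terms of the number of maximal binary substrings,
  independently of their lengths. To do so we apply the Lyndon word argument of~\cite{Runs}
  to two auxiliary strings and, in line with Holub's suggestion, average over many orders.
\item[Gluing binary strings]
  Runs can merge when two strings over the same alphabet are joined, which makes it hard to pass from
  asymptotic bounds to finite ones~\cite{Giraud,Holub}.
  We show that one of three ways of joining always makes up for the merged runs.
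  It follows that $\rhob(n)<183n/193-1$ for all $n\ge3$, and that $\rhob(n)/n$ never reaches its limit,
  which was conjectured in~\cite{Holub}.
\end{description}

Section~\ref{sec:prelim} collects definitions and known results.
Section~\ref{sec:mixed} counts the runs with three or more symbols, and
Section~\ref{sec:glue} contains the gluing lemma.
The main theorem is proved in Section~\ref{sec:main}, and
Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}\label{sec:prelim}
We write $w[i..j]$ for the substring of $w$ from position $i$ to position $j$, and $w^R$ for the reversal
of $w$. A \emph{block} of $w$ is a maximal interval of equal symbols.

\begin{definition}[Runs]
  A \emph{maximal interval} of $w$ is a triple $(i,j,p)$ such that $p$ is the smallest period of $w[i..j]$
  and no larger interval containing $[i..j]$ has period $p$.
  It is a \emph{run} if its \emph{exponent} $(j-i+1)/p$ is at least $2$.
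\end{definition}

Let $\runs(w)$ be the set of runs of $w$, and let $\idle(w)=|w|-|\runs(w)|$.
Thus $\idle(a^k)=\max\{1,k-1\}$ for a symbol $a$ and $k\ge 1$.
By the periodicity lemma~\cite{FW}, an occurrence of a square $uu$ extends to a unique run whose period is the
length of the primitive root of $u$. Distinct runs of a substring of $w$ extend to distinct runs of $w$.

A non-empty string is a \emph{Lyndon word} for an order $\prec$ if it is lexicographically smaller than
each of its non-empty proper suffixes. A Lyndon word begins with its smallest symbol and has no non-empty proper border.
Every primitive string has exactly one rotation that is a Lyndon word.

\begin{lemma}[Duval~\cite{Duval}]\label{lem:duval}
  Let $u$ be a Lyndon word, let $u'a$ be a prefix of $u$, and let $a,b$ be symbols with $b\prec a$.
  For any $k\ge1$, $u$ is the longest Lyndon prefix of every string that begins with $u^ku'b$.
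\end{lemma}

Let $\lambda=1-\lim_{n\to\infty}\rhob(n)/n$. The limit exists~\cite{Holub}.

\begin{theorem}[Holub~\cite{Holub}, Simpson~\cite{Simpson}]\label{thm:holub}
  $10/193<\lambda<1/18$.
\end{theorem}

\begin{theorem}[From the exact values of $\rhob(n)$, see~\cite{BDF}]\label{thm:small}
  $\rhob(n)\le n-4$ for $9\le n\le20$, and $\rhob(n)\le n-6$ for $21\le n\le60$.
\end{theorem}

\begin{definition}\label{def:weight}
  Let $x$ be a string with exactly two distinct symbols, with first block $y$ and last block $y'$.
  We call $x$ \emph{short} if it has two blocks, \emph{even} if its first and last symbols are equal,
  and \emph{odd} if it is neither short nor even. An even string is \emph{balanced} if $\idle(y)=\idle(y')$. Let
  \[
    G(x)=\idle(x)-\frac{\idle(y)+\idle(y')}2,\qquad
    \ell(x)=|x|-\frac{|y|+|y'|}2,\qquad
    \wt(x)=\begin{cases}11/12&\text{if $x$ is short,}\\ 41/36&\text{if $x$ is odd,}\\ 19/12&\text{if $x$ is even.}\end{cases}
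  \]
\end{definition}

The end blocks are counted by halves because each of them will be shared with a neighboring piece.

\section{Runs with Three or More Symbols}\label{sec:mixed}
In this section $w$ is a string whose first three and last three symbols each occur only once in $w$.
Let $w=c[1]^{k_1}\cdots c[m]^{k_m}$ be its decomposition into blocks, and call $c=c[1..m]$ its \emph{skeleton}.
The \emph{label} of block $t<m$ is the set $A_t=\{c[t],c[t+1]\}$.

\begin{definition}[Segments]
  For every maximal range $[t..t']$ with $A_t=\cdots=A_{t'}$, the blocks $t,\ldots,t'+1$ form a
  \emph{segment} of $w$, with label $A_t$.
\end{definition}

The segments are the maximal substrings with exactly two distinct symbols.
Consecutive segments share one block, and a block $t$ with $1<t<m$ is shared if and only if $c[t-1]\ne c[t+1]$.
Let $x_1,\ldots,x_N$ be the segments from left to right, and let $N_s$, $N_o$ and $N_e$ count
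the short, odd and even ones.

A run is \emph{mixed} if it contains at least three distinct symbols. Let $T$ be the number of mixed runs.
If a mixed run $r=(i,j,p)$ meets the blocks $s,\ldots,e$, then the \emph{labels of $r$} are $A_s,\ldots,A_{e-1}$.
We call $r$ \emph{tight} if $w[i..j]=uu$ with $|u|=p$ and $u[1]\ne u[p]$.
In that case, if $u$ has $q$ blocks, the second copy of $u$ begins at the beginning of block $\gamma=s+q$,
and $e=\gamma+q-1$. A tight run is determined by $\gamma$ and $q$. It is
\begin{itemize}
\item \emph{right-tight} if $c[e+1]\ne c[s]$, and \emph{left-tight} if $c[s-1]\ne c[e]$;
\item \emph{special} if $A_{\gamma-2},A_{\gamma-1},A_\gamma$ are distinct, they are the only labels of $r$,
  and $A_e$ is none of them.
\end{itemize}
Let $Q$ be the set of runs that are right-tight or left-tight.
Let $S$ and $S'$ be the numbers of special runs of $w$ and of $w^R$.

\begin{lemma}\label{lem:first}
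  $T\le N_e+\frac23(N_o+N_s)+\frac13|Q|+\frac1{24}(S+S')$.
\end{lemma}
\begin{proof}
  Let $\varphi$ be a uniformly random numbering of the distinct labels.
  For a position $h$ outside the last block, let $L[h]=\varphi(A_t)$, where $t$ is the block containing $h$.
  For $h$ outside the last two blocks, let $h+d$ be the first position after $h$ with $L[h+d]\ne L[h]$, and put
  \[
    \eta[h]=\frac{\operatorname{sign}(L[h+d]-L[h])}{d},\qquad D[h]=(L[h],\eta[h],w[h]).
  \]
  We regard $D$ as a string of triples. Fixing any order on the alphabet, we consider two orders on triples:
  the lexicographic order and its reverse. Passing from one to the other amounts to negating $\varphi$ and
  reversing the order on the alphabet.

  Let $r=(i,j,p)$ be a mixed run that meets the blocks $s,\ldots,e$.
  Let $\tilde w$ be the two-sided infinite string of period $p$ that agrees with $w$ on $[i..j]$, and define
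  $\tilde L,\tilde\eta,\tilde D$ from $\tilde w$ in the same way.
  If the block of $\tilde w$ containing $j$ is followed by the symbol $c[e+1]$, let $\theta=j+1$.
  Otherwise let $\theta$ be the first position of block $e$ of $w$.
  In both cases $w=\tilde w$ and $L=\tilde L$ on $[i..\theta-1]$, and $D[\theta]\ne\tilde D[\theta]$.
  Let $g\in[i..\theta]$ be the first position with $D[g]\ne\tilde D[g]$. Then
  \begin{equation}\label{eq:const}
    g<\theta\quad\Longrightarrow\quad \eta[g]\ne\tilde\eta[g]\ \text{ and $L$ is constant on $[g..\theta-1]$.}
  \end{equation}
  Choose the order in which $D[g]\prec\tilde D[g]$. By symmetry we describe only the case of the
  lexicographic order.

  Since $\tilde D$ has smallest period $p$, there is an $f\in[i+1..i+p]$ such that $\tilde D[f..f+p-1]$ is a
  Lyndon word. Then $\tilde L[f]$ is the minimum of $\tilde L$, so $\tilde\eta[f]>0$.
  Moreover $\tilde L[f-1]>\tilde L[f]$, since equality would give $\tilde\eta[f-1]<\tilde\eta[f]$.
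  Call $r$ \emph{regular} if $f+p\le g$, and \emph{exceptional} otherwise.

  \medskip\noindent\emph{Regular runs.}
  If $r$ is regular, then $L[f-1]>L[f]$ and $\eta[f]>0$. So $f$ is the first position of a segment whose label is
  smaller, in the chosen order, than the labels of both neighboring segments.
  This segment determines $f$ and the order. By Lemma~\ref{lem:duval}, $p$ is the length of the longest Lyndon word
  of $D$ starting at $f$, so the segment determines $r$.
  Hence the number of regular runs is at most the number of segments whose label is a local minimum or maximum.

  If a segment begins with $a$ and ends with $b\ne a$, then the preceding label does not contain $b$, while the following
  label does. The three labels are therefore distinct, and the middle one is extreme with probability $2/3$.
  So the expected number of regular runs is at most $N_e+\frac23(N_o+N_s)$.

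  \medskip\noindent\emph{Exceptional runs.}
  Suppose that $g<f+p$, and recall that $\tilde L$ decreases from position $f+p-1$ to $f+p$.
  If $f+p\le\theta$, then~\eqref{eq:const} gives $f+p=\theta$ and
  $\tilde\eta[g]=-1/(\theta-g)<\eta[g]$, contrary to the choice of the order. Hence
  \[
    \theta<f+p\le i+2p\le j+1 .
  \]
  So $\theta$ is the first position of block $e$. A block of $\tilde w$ begins at $f+p$, which forces
  $f+p=i+2p=j+1$. Thus $r$ is right-tight, and $f$ is the first position of block $\gamma$.
  In particular $A_\gamma\ne A_{\gamma-1}$, and $A_\gamma$ is the smallest label of $r$.

  We also have $L[\theta]<\tilde L[\theta]$, that is, $\varphi(A_e)<\varphi(A_{\gamma-1})$.
  This is immediate if $g=\theta$. If $g<\theta$, then $\eta[g]$ equals $-1/(\theta-g)$, lies strictly between
  $\pm1/(\theta-g)$, or equals $1/(\theta-g)$, according as $L[\theta]$ is smaller than, equal to, or larger than $L[g]$.
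  The same holds for $\tilde\eta[g]$ and $\tilde L[\theta]$, so the inequality follows from $\eta[g]<\tilde\eta[g]$.

  Let $\pi(r)$ be the probability that $r$ is exceptional. We have shown that it is $0$ unless $r$ is right-tight and
  $A_\gamma\ne A_{\gamma-1}$. In that case $A_\gamma,A_{\gamma-1},A_e$ are distinct, because $c[e]=c[\gamma-1]\notin A_\gamma$.
  Let $r$ have $\nu\ge2$ distinct labels. As there are two orders, $\pi(r)$ is at most twice the probability that
  $A_\gamma$ is the smallest of these labels and $\varphi(A_e)<\varphi(A_{\gamma-1})$.
  If $A_e$ is a label of $r$, this gives $\pi(r)\le1/\nu\le1/3$. Otherwise, separating the cases
  $\varphi(A_e)<\varphi(A_\gamma)$ and $\varphi(A_e)>\varphi(A_\gamma)$, it gives
  \[
    \pi(r)\le2\left(\frac1{\nu(\nu+1)}+\frac1{2(\nu+1)}\right)=\frac{\nu+2}{\nu(\nu+1)},
  \]
  which is $2/3$ for $\nu=2$, is $5/12$ for $\nu=3$, and is less than $1/3$ for $\nu\ge4$.

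  \medskip\noindent\emph{Averaging with the reversal.}
  Let $\pi'(r)$ be the corresponding probability for $w^R$. It is $0$ unless $r$ is left-tight and
  $A_{\gamma-2}\ne A_{\gamma-1}$. We have
  \[
    T\le N_e+\tfrac23(N_o+N_s)+\sum_{r\in Q}\frac{\pi(r)+\pi'(r)}2 .
  \]
  If $\pi(r)$ or $\pi'(r)$ is $0$, the term of $r$ is at most $1/3$.
  Otherwise $A_{\gamma-2},A_{\gamma-1},A_\gamma$ are distinct, since $c[\gamma-1]\in A_{\gamma-2}\setminus A_\gamma$.
  Then $\pi(r)\le1/3$ unless $r$ is special, in which case $\pi(r)\le1/3+1/12$.
  The same holds for $\pi'(r)$ in $w^R$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:special}
  $S\le N/3$ and $S'\le N/3$.
\end{lemma}
\begin{proof}
  For a special run $r$, the blocks $\gamma-1$ and $\gamma$ form a segment $x_h$ with $1<h<N$, and the labels of $r$ are
  those of $x_{h-1},x_h,x_{h+1}$. It suffices to show that these triples of segments are disjoint for distinct runs.
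  Since $A_s=A_\gamma$ and $A_{e-1}=A_{\gamma-2}$, the sequence $A_s,\ldots,A_{e-1}$ reaches the labels of
  $x_{h-2}$ and $x_{h+2}$. It also reaches that of $x_{h+3}$ if $x_{h+2}$ has the same label as $x_h$.

  Let $r'$ be a special run with index $h'\in[h..h+2]$.
  If $h'\le h+1$, or if $x_h$ and $x_{h+2}$ have the same label, then all three labels of $r'$ are labels of $r$.
  Otherwise $x_h,x_{h+1},x_{h+2}$ have three distinct labels, which belong to both runs.
  In either case $r$ and $r'$ have the same labels. So they end in the same block $e$, namely the first block
  after $\gamma$ with a different label from these three.
  Then $x_{h-1}$ and $x_{h'-1}$ both have the label $A_{e-1}$. This forces $h'=h$, and hence $r'=r$.
\end{proof}

\begin{lemma}\label{lem:tight}
  $|Q|\le\frac53N_e+\frac43N_o+\frac23N_s$.
\end{lemma}
\begin{proof}
  Take a uniformly random order on the alphabet, together with its reverse.
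  For $r\in Q$, the square $c[s..e]$ extends to a run $R$ of the skeleton, whose period $q_0$ divides $q$.
  As in~\cite{Runs}, let $\prec$ be the one of the two orders in which the symbol following $R$ is smaller than the
  symbol $q_0$ positions before it. Let $t\in[\gamma-q_0+1..\gamma]$ be such that $z=c[t..t+q_0-1]$ is a Lyndon word for $\prec$.
  The word $z$ has at least three distinct symbols. Since $t>s$, it ends with $c[t-1]$, so $c[t]\prec c[t-1]$.
  Thus $t$ determines the order, and by Lemma~\ref{lem:duval} it determines $z$ and $R$.

  We claim that $t$ also determines $r$. Let $r'\in Q$ give the same $t$, so that $|\gamma-\gamma'|<q_0$.
  For a right-tight run, $e$ is the end of $R$; for a left-tight run, $s$ is the beginning of $R$.
  If $r$ and $r'$ are tight on the same side, then $\gamma\equiv\gamma'\pmod{q_0}$, so $\gamma=\gamma'$, $q=q'$ and $r=r'$.
  Otherwise we may assume $s\le s'$ and $e\le e'$. Then $|q-q'|\le\gamma'-\gamma<q_0$, so $q=q'$.
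  Suppose that $\gamma<\gamma'$. Then block $e$ lies wholly in the second half of $r'$, so $k_e\le k_{e-q}=k_{\gamma-1}$.
  As $r$ ends with a full copy of block $\gamma-1$, it ends at the end of block $e$.
  The next symbol is $c[e+1]=c[s]$, because $R$ continues past $e$. This contradicts the maximality of $r$ and proves the claim.

  We now assign $r$ to a segment in one of three ways.
  \begin{enumerate}[(I)]
  \item If $c[t-1]\ne c[t+1]$, then block $t$ is the first block of a segment. Assign $r$ to it.
  \item If $c[t-1]=c[t+1]$ and $c[t-2]\ne c[t]$, then block $t$ is the second block of a segment that is not short.
    Assign $r$ to it.
  \item Suppose that $c[t-1]=c[t+1]$ and $c[t-2]=c[t]$. Since $z$ has no border, its second last symbol is neither $c[t]$ nor $c[t+1]$.
    Hence $t-2<s$, which gives $t=s+1$ and $q=q_0$. So $z$ ends at position $\gamma$, and $c[\gamma+1..e]$ is $z$ without its
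    last symbol. It follows that block $\gamma+1$ is the second block of a segment that is not short. Assign $r$ to it.
  \end{enumerate}
  Let the skeleton of the segment begin with $\alpha\beta$, and let $d$ be the symbol following the segment.
  Let $y$ be the skeleton of the segment, with its first symbol removed in cases (II) and (III).
  In all cases $|y|\ge2$ and $z$ begins with $yd$. Let $d'$ be the second last symbol of $y$.
  Comparing $z$ with its suffix starting at the third symbol shows that $d'\prec d$.

  By the claim, a segment receives at most one run by (I) and at most one by (II).
  Suppose that it receives two by (III), with words $z_1$ and $z_2$, where $|z_1|<|z_2|$.
  Both words end at $\gamma$, begin with $yd$, and are Lyndon words for the order with $\beta\prec\alpha$.
  Since $z_1$ is preceded by $\beta\alpha$ and $z_2$ begins with $\beta$, the string $\beta\alpha z_1$ is a suffix of $z_2$.
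  It begins with $yd'$ and so is smaller than $z_2$, a contradiction.

  Finally, (I) requires that $\alpha$ be the smallest of $\alpha,\beta,d$ in one of the two orders,
  and (II) and (III) require the same of $\beta$. Each of these events has probability $2/3$.
  For an even segment $d'=\beta$, so (I) requires $\alpha\prec\beta\prec d$, which has probability $1/3$.
  For an odd segment $d'=\alpha$, so (II) and (III) require $\beta\prec\alpha\prec d$, again with probability $1/3$.
  The expected number of runs received is thus at most $\frac13+\frac23+\frac23$ for an even segment,
  $\frac23+\frac13+\frac13$ for an odd one, and $\frac23$ for a short one.
\end{proof}

\begin{theorem}\label{thm:mixed}
  $T\le\sum_{h=1}^N\wt(x_h)$.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:first}--\ref{lem:tight},
  $T\le(1+\frac59+\frac1{36})N_e+(\frac23+\frac49+\frac1{36})N_o+(\frac23+\frac29+\frac1{36})N_s$.
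\end{proof}

\section{Gluing Binary Strings}\label{sec:glue}
To apply Theorem~\ref{thm:holub} to a single segment, we build long binary strings from copies of it.
In this section all strings are over $\{a,b\}$.

\begin{lemma}\label{lem:glue}
  Let $x=x'b^k$ and $y=b^ky'$, where $k\ge2$, $x'$ ends with $a$, and $y'$ begins with $a$.
  Let $\delta=1$ if $x=y$, and $\delta=0$ otherwise.
  For some $M\in\{k,k+1,k+2\}$, the string $W_M=x'b^My'$ satisfies
  \[
    \idle(W_M)\le\idle(x)+\idle(y)-(k-1)-\delta .
  \]
\end{lemma}
\begin{proof}
  The string $W_M$ has $x$ as a prefix and $y$ as a suffix.
  Call a run of $W_M$ with period at least $2$ \emph{merged} if it extends both a run of $x$ and a run of $y$,
  and \emph{new} if it extends neither. Let there be $\mu_M$ merged runs and $\nu_M$ new runs.
  The central block replaces two runs $b^k$, so
  $|\runs(W_M)|=|\runs(x)|+|\runs(y)|-1+\nu_M-\mu_M$.
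  As $|W_M|=|x|+|y|-2k+M$, we need an $M$ with $\nu_M-\mu_M\ge M-k+\delta$.

  A merged run of period $p$ contains the central $ab^Ma$, the last $2p$ symbols of $x$, and the first $2p$ symbols of $y$.
  So there is a string $v$ of length $p-M$, beginning and ending with $a$, such that $vb^Mv$ is a suffix of $x'$ and a
  prefix of $y'$. Let $V_M$ be the set of the strings $v$ obtained from merged runs, so that $|V_M|=\mu_M$.
  The three sets $V_M$ are disjoint, because $M$ is the length of the block preceding the suffix $v$ of $x'$.
  Let $V$ be their union.

  Fix $M$. For $v\in V_{M'}$ with $M'\ne M$, let $h=\min\{M,M'\}$ and consider the substring
  \[
    F_v=b^h\,v\,b^M\,v\,b^h
  \]
  around the central block of $W_M$. It has period $|v|+M$, and because $M'\ne M$ this period extends to neither side.
  If $x=y$, we also take the string $v\notin V$ with $x=b^kvb^k$, for which we put $h=k$ and $F_v=W_M$.
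  Since $2h\ge k+2\ge M$, each $F_v$ is a run, and distinct strings $v$ give distinct runs.

  The parts of $F_v$ in $x$ and in $y$ both have length $h+|v|+k$, which is at least $|v|+M$ and less than $2(|v|+M)$.
  Therefore $F_v$ is new if $vb^M$ is primitive, and merged if it is not.
  This gives $\nu_M+\mu_M\ge|V|-\mu_M+\delta$, that is,
  \[
    \nu_M-\mu_M\ge(|V|-3\mu_M)+\delta .
  \]
  The three integers $|V|-3\mu_M$ have sum $0$ and are congruent modulo $3$.
  If each were less than $M-k$, they would have to be $-1,0,1$, which are not congruent.
\end{proof}

\begin{theorem}\label{thm:finite}
  If $x$ contains both $a$ and $b$, then $G(x)\ge\frac12+\lambda\ell(x)$.
  If $x$ is balanced, then $G(x)\ge1+\lambda\ell(x)$.
\end{theorem}
\begin{proof}
  Doubling an end block of length $1$ adds one symbol and at least one run. It therefore increases $\ell$ and does not increase $G$.
  So we may assume that both end blocks have length at least $2$.

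  If $x$ is balanced, its end blocks are now equal, say to $b^k$.
  Lemma~\ref{lem:glue} with $y=x$ gives a string $W$ with the same end blocks such that
  $G(W)-1\le2(G(x)-1)$ and $\ell(W)\ge2\ell(x)$.
  After $j$ such steps we have a binary string $W^{(j)}$ with $|W^{(j)}|\ge2^j\ell(x)$ and
  $\idle(W^{(j)})\le2^j(G(x)-1)+k$.
  By the definition of $\lambda$, $\idle(W^{(j)})\ge(\lambda-o(1))|W^{(j)}|$.
  Letting $j\to\infty$ gives $G(x)-1\ge\lambda\ell(x)$.

  For general $x$, Lemma~\ref{lem:glue} with $y=x^R$ gives a balanced string $W$ with $G(W)\le2G(x)$ and
  $\ell(W)\ge2\ell(x)$. Hence $2G(x)\ge1+2\lambda\ell(x)$.
\end{proof}

\begin{theorem}
  $\rhob(n)<(1-\lambda)n-1<183n/193-1$ for all $n\ge3$, and $\rhob(n)/n<1-\lambda$ for all $n\ge1$.
\end{theorem}
\begin{proof}
  Every block $y$ satisfies $\idle(y)-\lambda|y|\ge1-2\lambda$.
  So if $x$ has length $n$ and contains both symbols, Theorem~\ref{thm:finite} gives
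  $\idle(x)\ge\lambda n+\frac32-2\lambda>\lambda n+1$.
  A unary string has at most one run, and $\rhob(n)\le n/2$ for $n\le2$.
\end{proof}

\section{The Improved Runs Theorem}\label{sec:main}
Theorem~\ref{thm:finite} will suffice for long segments. For the others we use Theorem~\ref{thm:small} and the
idle positions of Fischer et al.~\cite{FHIL}.

\subsection{Idle Positions}
Let $I=(i,j,p)$ be a maximal interval of a string $x$ over $\{a,b\}$.
Let $B(I)$ be the set of $h\in[i+1..j-p+1]$ such that $x[h..h+p-1]$ is a Lyndon word for the order in which $x[j+1]$ is the
smaller symbol. If $j=|x|$, both orders are allowed.
A position is \emph{idle} if it is not $\max B(r)$ for any run $r$.

\begin{lemma}[Lemma 1, Claim 1 and Table 1 of~\cite{FHIL}]\label{lem:fhil}
  The sets $B(I)$ are pairwise disjoint, so $x$ has exactly $\idle(x)$ idle positions.
  If $|x|\ge63$, then some position in $[2..62]$ is idle.
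\end{lemma}

Call $I$ \emph{wasteful} if $p\ge2$, $B(I)\ne\emptyset$, and either $I$ is not a run or $j=|x|$.
Then $B(I)$ contains an idle position. Indeed, if $I$ is not a run then all of $B(I)$ is idle,
and if $I$ is a run ending at $|x|$ then $B(I)$ has an element for each of the two orders.

If a proper suffix $v$ of $x$ with $|v|\ge2$ is a Lyndon word and begins at the beginning of a block, then it is preceded by its
own last symbol. So it extends to a wasteful interval of period $|v|$, which we denote by $I(v)$.

Let $x$ contain both symbols. Let $\Xi$ be the sum of $\max\{0,|y|-2\}$ over all blocks $y$ of $x$, and let $\xi$ be the same sum over the two
end blocks. Let $K$ be the number of wasteful intervals.
Besides the $K$ idle positions just found, the following are idle: position $1$, the first position of the last block,
and the $\Xi$ positions that are neither first nor last in their blocks. Therefore
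\begin{equation}\label{eq:count}
  G(x)=\idle(x)-1-\xi/2\ \ge\ 1+K+\Xi-\xi/2 .
\end{equation}

\begin{lemma}\label{lem:segment}
  Every string $x$ with exactly two distinct symbols satisfies $G(x)\ge\wt(x)+\ell(x)/25$.
\end{lemma}
\begin{proof}
  If $x$ is short, then $G(x)-\ell(x)/25$ is the average of $\idle(y)-|y|/25$ over its two blocks $y$.
  This is at least $23/25>11/12$. For the other strings we use induction on $|x|$.

  By Theorem~\ref{thm:holub}, $\lambda-1/25>57/4825$. So Theorem~\ref{thm:finite} proves the lemma as soon as $\ell(x)$ reaches the threshold
  in the following table. We assume that it does not, and then the last row bounds the right-hand side of the lemma.
  \[
    \begin{array}{l|ccc}
      &\text{odd}&\text{balanced}&\text{even, not balanced}\\\hline
      \text{threshold for }\ell(x)&55&50&92\\
      \text{bound on }\wt(x)+\ell(x)/25&3.34&3.59&5.27
    \end{array}
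  \]

  \noindent\emph{Case 1: $x$ is odd or balanced.}
  The last two blocks form a Lyndon word, so $K\ge1$ and $G(x)\ge2+\xi/2$ by~\eqref{eq:count}.
  This suffices if $\xi\ge3$, since $\xi$ is even for a balanced string. It also suffices if $|x|\le8$.
  Otherwise $\xi\le2$ and $9\le|x|\le\ell(x)+3<58$, and we use Theorem~\ref{thm:small}.
  If $|x|\ge21$, then $G(x)\ge5-\xi/2\ge4$.
  If $|x|\le20$, then $G(x)\ge\max\{3-\xi/2,\,2+\xi/2\}\ge5/2>19/12+19/25$.

  \medskip\noindent\emph{Case 2: $x$ is even and not balanced.}
  By symmetry we may assume that $x$ begins with $b$ and that its last block is $b^k$ with $k\ge3$.
  If deleting the last symbol does not reduce the number of runs, then it reduces both $G$ and $\ell$ by $1/2$,
  and the induction hypothesis applies.
  So assume that $x$ ends with a run $uu$ of exponent exactly $2$.
  Then $u$ ends with $ab^k$, so some block other than the end blocks has length at least $k$, and $\Xi\ge\xi+k-2$.
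  Note also that if $u$ begins with $a$, then $uu$ is not a prefix of $x$, and by maximality it is preceded by $a$.

  Let the last four blocks of $x$ be $a^{h}b^{i}a^{j}b^k$.
  The run $uu$ and the interval $I(a^jb^k)$ are wasteful. If they coincide, then $u=a^jb^k$ and $h>j$,
  so $I(a^hb^ia^jb^k)$ is a second wasteful interval. Hence $K\ge2$ and $G(x)\ge3+\Xi-\xi/2$.
  For $k\ge4$ this is at least $6$. For $k=3$ we have $\xi=1$ or $\xi\ge3$, as $x$ is not balanced,
  and the bound is at least $11/2$ unless $\xi=1$ and $\Xi=2$.

  In this last situation $G(x)\ge9/2$, which suffices if $\ell(x)\le72.5$.
  So we may assume $\ell(x)\ge73$, and thus $|x|\ge75$. We show that $\idle(x)\ge7$, which gives $G(x)\ge11/2$.
  Only two blocks of $x$ are longer than $2$, namely the blocks $bbb$ that end the two copies of $u$.
  So $u$ begins with $a$, and since $uu$ is preceded by $a$, it begins with $ab$.

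  Suppose that $u$ has at least six blocks. Then $i\le2$, and $uu$ differs from $I(a^jb^3)$.
  If $h\ge j$, then $I(a^hb^ia^jb^3)$ is a third wasteful interval.
  If $h<j$, then the prefix $a^hb^ia^jb^i$ of the last four blocks is a maximal interval of period $i+j$.
  It is not a run, it is followed by $b$, and it contains the Lyndon word $b^ia^j$, so it is a third wasteful interval.
  In both cases $\idle(x)\ge2+\Xi+K\ge7$.

  Otherwise $u$ has two or four blocks, and we find five idle positions among the last $13$.
  Three of them are the first position of the last block and the middle positions of the two blocks $bbb$.
  \begin{itemize}
  \item If $u=abbb$, a fourth lies in $B(uu)$. The fifth is the beginning of the suffix $aabbbabbb$,
    because $I(aabbbabbb)$ cannot be a run when $x$ has only two blocks $bbb$.
  \item If $u=ab^ia^jb^3$, where $i,j\le2$, a fourth is the beginning of the suffix $a^jb^3$, because $I(a^jb^3)$ is not a run.
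    The fifth lies in $B(uu)$. The Lyndon rotations of $u$ begin with $a$ or with $bbb$,
    so $B(uu)$ lies in the suffix $a^jb^3u$, whose length is at most $13$.
  \end{itemize}
  These five positions are all at least $63$. Position $1$ and the position given by Lemma~\ref{lem:fhil} bring the total to seven.
\end{proof}

\subsection{Arbitrary Alphabets}
\begin{theorem}\label{thm:main}
  $\rho(n)\le\frac{24}{25}n$ for all $n$.
\end{theorem}
\begin{proof}
  First let $w$ be as in Section~\ref{sec:mixed}.
  A run with exactly two distinct symbols lies in exactly one segment and is a run of that segment.
  Conversely, every such run of a segment is a run of $w$, since the symbols next to a segment do not occur in it.
  The runs with one symbol are the blocks of length at least $2$.
  Thus the sum $\sum_h\idle(x_h)$ counts each shared block twice and omits only the mixed runs.
  The two end blocks of $w$ have length $1$, so
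  \[
    \idle(w)=1+\sum_{h=1}^NG(x_h)-T,\qquad |w|=1+\sum_{h=1}^N\ell(x_h).
  \]
  Theorem~\ref{thm:mixed} and Lemma~\ref{lem:segment} now give $\idle(w)\ge|w|/25$.

  Let $v$ be any string of length $n$. Concatenate $k$ copies of $v$ over pairwise disjoint alphabets, and add three
  new symbols at each end. The bound just proved gives $k\,|\runs(v)|\le\frac{24}{25}(kn+6)$.
  Letting $k\to\infty$ completes the proof.
\end{proof}

\section{Conclusion}\label{sec:concl}
Together with Simpson's construction, Theorem~\ref{thm:main} gives
\[
  0.9445<\lim_{n\to\infty}\rho(n)/n\le0.96
\]
for unrestricted alphabets. We have not determined this limit, and we have not proved that it equals the limit for binary strings.
The main loss in our reduction is that Theorem~\ref{thm:mixed} charges up to $19/12$ mixed runs to a segment,
while Theorem~\ref{thm:finite} guarantees a surplus of only $1/2$ over the binary density.
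Whether a third symbol can ever increase the maximum number of runs remains open.

\end{document}
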